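\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{{\mathbb R}}
\def\W{{\mathcal W}}
\def\E{{\mathcal E}}
\def\N{{\mathcal N}}
\def\e{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gagliardo kernels in arbitrary domains]{Gagliardo kernels for the interpolation space $(L^p(\O),W^{1,p}(\O))_{s,p}$ in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every bounded domain $\O\subset\R^2$, every $1\le p<\infty$ and every $0<s<1$, the space $(L^p(\O),W^{1,p}(\O))_{s,p}$ is defined by a seminorm
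$$
\Big(\int_\O\int_\O |f(x)-f(y)|^p\,k(x,y)\,dy\,dx\Big)^{\frac1p},\qquad k\ge0 .
$$
We compute such a kernel for all simply connected domains in the plane, and for all Gromov hyperbolic domains in $\R^n$. In contrast, for each $n\ge3$ there is a bounded simply connected domain in $\R^n$ for which no kernel exists, whatever the value of $s$, unless $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to describe the real interpolation space $(L^p(\O),W^{1,p}(\O))_{s,p}$ without any regularity assumption on the bounded domain $\O\subset\R^n$.

Given a measurable function $k\ge0$ on $\O\times\O$, let $W^p_k(\O)$ be the Banach space of those $f\in L^p(\O)$ for which
$$
\int_\O\int_\O|f(x)-f(y)|^p\,k(x,y)\,dy\,dx<\infty .
$$
We call $k$ a {\it Gagliardo kernel} for $(\O,s,p)$ if $(L^p(\O),W^{1,p}(\O))_{s,p}=W^p_k(\O)$. For Lipschitz domains, the classical choice is $|x-y|^{-n-sp}$. This may fail as soon as $\O$ has a slit. Drelichman and Dur\'an \cite{DD} showed that the restriction of the classical kernel to $|x-y|<\frac12\dist(x,\partial\O)$, whose space is denoted by $\widetilde W^{s,p}(\O)$, works for a class of domains that includes slit polygons and simply connected uniform domains in the plane. The restricted kernel fails in turn for rougher domains (Example \ref{comb}). One is left with two questions: whether every domain has a Gagliardo kernel, and how to find it.

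Our main result settles the first question. {\it Let $n\ge2$, $1\le p<\infty$ and $0<s<1$. Then every bounded domain in $\R^n$ has a Gagliardo kernel if and only if $n=2$ or $p=2$} (Theorems \ref{planar} and \ref{counter}). In the plane we prove more: the $p$-th power of the $K$-functional is itself equivalent to a double integral, up to the usual $L^p$ term, with constants that do not depend on the domain. In each dimension $n\ge3$, a single domain, a ball with a sequence of round holes, is a counterexample for all $s$ and all $p\ne2$.

We answer the second question for every bounded simply connected domain in the plane and, more generally, for every bounded Gromov hyperbolic domain in $\R^n$ (Theorem \ref{explicit} and Proposition \ref{hyp}). The kernel is that of $\widetilde W^{s,p}(\O)$ plus a term which is constant on products of Whitney cubes, and which is computed from their side lengths by a continued fraction. For the remaining planar domains our kernel has the same structure, but the second term comes from the Hahn--Banach theorem and we have no formula for it.

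Section 2 fixes the notation and reviews the earlier results that are related to ours or used in the proofs. Section 3 contains the construction of the kernels. In Section 4 we show that Gromov hyperbolic domains satisfy the hypothesis of the explicit construction, and then we build the counterexample.

\section{Notation and preliminaries}

In what follows $n\ge2$, $1\le p<\infty$, $0<s<1$, and $p'$ is the exponent conjugate to $p$. The set $\O\subset\R^n$ is a bounded domain and $d(x)=\dist(x,\partial\O)$. Functions are real valued unless stated otherwise. The letters $c,C$ stand for positive constants, and $X\sim Y$ means $cX\le Y\le CX$.

\begin{defi}
The space $(L^p(\O),W^{1,p}(\O))_{s,p}$ consists of the $f\in L^p(\O)$ such that
$$
\|f\|_{s,p}^p=\int_0^\infty t^{-sp}K(t,f)^p\,\frac{dt}t<\infty,
$$
where $K(t,f)=\inf\{\|f-h\|_{L^p(\O)}+t\|h\|_{W^{1,p}(\O)}:h\in W^{1,p}(\O)\}$.
\end{defi}

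\begin{remark}\label{homog}
It is more convenient to work with
$$
E(t,f)=\inf\big\{\|f-h\|_{L^p(\O)}^p+t^p\|\nabla h\|_{L^p(\O)}^p: h\in W^{1,p}(\O)\big\}.
$$
The triangle inequality gives $K(t,f)^p\sim E(t,f)+\min\{1,t\}^p\|f\|_{L^p}^p$, and hence
$$
\|f\|_{s,p}^p\sim\|f\|_{L^p}^p+\int_0^\infty t^{-sp}E(t,f)\,\frac{dt}t,
$$
with constants depending only on $s$ and $p$. Note also that, by the closed graph theorem, the norm of $W^p_k(\O)$ is equivalent to $\|\cdot\|_{s,p}$ whenever $k$ is a Gagliardo kernel.
\end{remark}

For Lipschitz domains the $K$-functional was computed in \cite{JS}. The inclusion of the interpolation space in $\widetilde W^{s,p}(\O)$ holds for every bounded domain \cite{DD}, and for uniform domains $\widetilde W^{s,p}(\O)$ is the usual fractional Sobolev space \cite{PS}. Arbitrary domains were treated in \cite{ADD,D}, but for couples in which the gradient carries an additional factor $d(x)$. That factor makes the problem local on Whitney cubes, so that the shape of $\O$ plays no role. When $p=2$, a description by a double integral can be deduced from the spectral theorem and the Neumann heat semigroup. We claim no novelty in this case, and include it because our proof covers it.

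The following elementary example shows that $\widetilde W^{s,p}(\O)$ can be too large.

\begin{example}\label{comb}
Let $\e_j=2^{-j-1}$, and let $\O$ be the union of $(0,1)\times(-1,0)$ and the strips $S_j=(2\e_j,3\e_j)\times[0,1)$, $j\ge1$. Put $\lambda_j=\e_j^{s-1}$ and $f_j=\chi_{S_j}\sin(\lambda_jx_2)$. Since $d\le\e_j$ on $S_j$,
$$
\|f_j\|^p_{\widetilde W^{s,p}(\O)}\le C\e_j\big(1+\lambda_j^p\e_j^{(1-s)p}\big)\le C\e_j .
$$
A vertical translation by $\pi/\lambda_j$ shows that $E(\pi/\lambda_j,f_j)\ge c\e_j$ for large $j$. Thus $\|f_j\|_{s,p}^p\ge c\e_j\lambda_j^{sp}$, and the two spaces differ.
\end{example}

Let $\W$ be the family of maximal closed dyadic cubes $Q$ such that $10\diam Q\le\dist(Q,\R^n\setminus\O)$. We write $\ell_Q$ for the side of $Q$, $x_Q$ for its center, $f_Q$ for the mean of $f$ on $Q$, and $\bar f=(f_Q)_{Q\in\W}$. For almost every $x\in\O$ there is exactly one cube $Q_x\in\W$ containing $x$. On $Q$ we have $10\diam Q\le d\le22\diam Q$, so the sides of touching cubes differ at most by a factor $2$. The open cube $Q^*$ with center $x_Q$ and side $\frac98\ell_Q$ meets only cubes that touch $Q$.

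The {\it Whitney graph} has vertex set $\W$, and two cubes are joined by an edge if their intersection is $(n-1)$-dimensional. It is connected and has bounded degree, and touching cubes are at graph distance at most $n$. For $n=2$ it is planar: join the center of each square to the midpoints of the segments it shares with its neighbors.

For any graph with masses $m_v>0$ on the vertices and conductances $w_{uv}>0$ on the edges, and for $a\in\ell^p(m)$, we set
\begin{equation}\label{discrete}
\E(a)=\inf_b\Big\{\sum_vm_v|a_v-b_v|^p+\sum_{\text{edges }uv}w_{uv}|b_u-b_v|^p\Big\}.
\end{equation}
Then $\E^{1/p}$ is a seminorm dominated by the norm of $\ell^p(m)$. We write $\E_t$ for this functional on the Whitney graph with $m_Q=|Q|$ and $w_{QQ'}=t^p\min\{\ell_Q,\ell_{Q'}\}^{n-p}$.

We will use the following three theorems.
\begin{itemize}
\item (Lee and Naor \cite{LN}) There is an absolute constant $L\ge1$ with the following property. Let $X$ be the vertex set of a finite connected planar graph with positive edge lengths, endowed with the shortest path metric. Then every $1$-Lipschitz map from a subset of $X$ into a Banach space has an $L$-Lipschitz extension to $X$.
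\item (Bojarski \cite{B}) For cubes $R\subset\R^n$, numbers $g_R\ge0$ and $\Lambda\ge1$,
\begin{equation}\label{boj}
\Big\|\sum g_R\chi_{\Lambda R}\Big\|_{L^p(\R^n)}\le C(n,p,\Lambda)\Big\|\sum g_R\chi_R\Big\|_{L^p(\R^n)} .
\end{equation}
\item (Kashin \cite{K}) There is an absolute constant $c>0$ such that every $\R^N$ has a subspace $Z$ of dimension at least $N/2$ on which $\|z\|_1\ge c\sqrt N\,\|z\|_2$.
\end{itemize}

Finally, we recall the class of domains for which the kernel will be explicit.

\begin{defi}
The quasihyperbolic distance between $x,y\in\O$ is the infimum of $\int_\gamma d(z)^{-1}|dz|$ over the rectifiable curves $\gamma$ joining them in $\O$. The domain is Gromov hyperbolic if there is $\delta$ such that, in this metric, each side of any geodesic triangle lies within distance $\delta$ of the union of the other two.
\end{defi}

Bounded simply connected planar domains are Gromov hyperbolic, since by Koebe's theorem their quasihyperbolic and hyperbolic metrics are comparable. So are uniform and inner uniform domains in $\R^n$ and their quasiconformal images \cite{BHK}. By \cite{BHK} and \cite[Theorem 0.1]{BB}, in a Gromov hyperbolic domain there is $C_0\ge1$ such that, if $\gamma_0$ is a quasihyperbolic geodesic and $\gamma$ is any curve in $\O$ with the same endpoints, then
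\begin{equation}\label{GH}
l(\gamma_0)\le C_0\,l(\gamma)\qquad\text{and}\qquad\gamma\cap B(z,C_0d(z))\ne\emptyset\quad\text{for all }z\in\gamma_0 .
\end{equation}
Here $l$ denotes Euclidean length.

\section{Proof of our positive results}

We begin by separating, in any domain, the local part of the $K$-functional from a discrete one. Put $r_t(x)=\min\{t,d(x)/2\}$ and
$$
\omega(t,f)=\int_\O\frac1{r_t(x)^n}\int_{|x-y|<r_t(x)}|f(x)-f(y)|^p\,dy\,dx .
$$

\begin{theorem}\label{reduction}
For every bounded domain $\O\subset\R^n$, $f\in L^p(\O)$ and $t>0$,
$$
E(t,f)\sim\omega(t,f)+\E_t(\bar f),
$$
with constants depending only on $n$ and $p$.
\end{theorem}

\begin{proof}
Let $h\in W^{1,p}(\O)$, which by density we may take smooth. As in \cite{ADD}, write
$$
\omega(t,f)=\int_{|z|<1}\int_\O|f(x+r_t(x)z)-f(x)|^p\,dx\,dz .
$$
Since $r_t$ is $\frac12$-Lipschitz, for $|z|<1$ the map $x\mapsto x+r_t(x)z$ sends $\O$ into itself and has a $2$-Lipschitz inverse. Hence $\int_\O\phi(x+r_t(x)z)\,dx\le2^n\int_\O\phi$ for $\phi\ge0$. This gives $\omega(t,f-h)\le C\|f-h\|_{L^p}^p$ and, after integrating $\nabla h$ along segments, $\omega(t,h)\le Ct^p\|\nabla h\|_{L^p}^p$. Next, $\sum_Q|Q||f_Q-h_Q|^p\le\|f-h\|_{L^p}^p$, and for each edge $QQ'$ the Poincar\'e inequality in the overlapping cubes $Q^*$ and $Q'^*$ yields
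$$
\ell_Q^{n-p}|h_Q-h_{Q'}|^p\le C\int_{Q^*\cup Q'^*}|\nabla h|^p .
$$
Summing, we obtain $\omega(t,f)+\E_t(\bar f)\le CE(t,f)$.

For the converse, let $\tau_Q=\min\{t,\ell_Q\}$ and
$$
I_Q=\tau_Q^{-n}\int_{Q^*}\int_{Q^*\cap B(x,\tau_Q)}|f(x)-f(y)|^p\,dy\,dx .
$$
As $\tau_Q\le r_t\le C\tau_Q$ on $Q^*$, we have $\sum_QI_Q\le C\omega(t,f)$. Divide $Q^*$ into equal cubes $S$ with $c\tau_Q\le\diam S<\tau_Q/2$. Take a partition of unity $\{\phi_S\}$ on $Q^*$ with $\phi_S\ge0$ supported in $2S$ and $|\nabla\phi_S|\le C/\tau_Q$, and let $h^Q=\sum f_S\phi_S$. From $h^Q-f=\sum(f_S-f)\phi_S$ and $\nabla h^Q=\sum(f_S-f)\nabla\phi_S$ we get
$$
\|f-h^Q\|_{L^p(Q^*)}^p+\tau_Q^p\|\nabla h^Q\|_{L^p(Q^*)}^p\le CI_Q .
$$
If $\ell_Q\le t$, this and the Poincar\'e inequality imply $\|f-f_Q\|_{L^p(Q^*)}^p\le CI_Q$.

Now let $b$ be a competitor for $\E_t(\bar f)$. Set $H^Q=h^Q$ if $\ell_Q>t$, and $H^Q=b_Q$ otherwise. In both cases
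\begin{equation}\label{localH}
\|f-H^Q\|_{L^p(Q^*)}^p+t^p\|\nabla H^Q\|_{L^p(Q^*)}^p\le C\big(I_Q+|Q||f_Q-b_Q|^p\big).
\end{equation}
Let $h=\sum\varphi_QH^Q$, where $\{\varphi_Q\}$ is a smooth partition of unity subordinate to $\{Q^*\}$ with $|\nabla\varphi_Q|\le C/\ell_Q$. The sum of \eqref{localH} over $Q$ controls $\|f-h\|_{L^p}^p$. It also controls the integral of $t^p|\nabla h|^p$ over the cubes $P\in\W$ with $\ell_P>t/2$, because on them $t|\nabla\varphi_Q|\le C$ and
$$
\nabla h=\sum_Q\varphi_Q\nabla H^Q+\sum_Q(H^Q-f)\nabla\varphi_Q .
$$
If $\ell_P\le t/2$, every $Q$ touching $P$ has $\ell_Q\le t$. Thus $\nabla h=\sum_Q(b_Q-b_P)\nabla\varphi_Q$ on $P$, and
$$
t^p\int_P|\nabla h|^p\le Ct^p\ell_P^{n-p}\sum_{Q\cap P\neq\emptyset}|b_Q-b_P|^p .
$$
Since touching cubes are at graph distance at most $n$, the sum of these terms is bounded by a multiple of the edge sum in \eqref{discrete}. It remains to take the infimum over $b$.
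\end{proof}

The problem is now to find symmetric functions $\kappa_t\ge0$ on $\W\times\W$, vanishing on the diagonal, such that
\begin{equation}\label{goal}
\E_t(a)\sim\sum_{Q,Q'}\kappa_t(Q,Q')|a_Q-a_{Q'}|^p\qquad\text{for all }a\in\ell^p(m),\ t>0 .
\end{equation}

\begin{lemma}\label{kernel}
If \eqref{goal} holds, then for $f\in L^p(\O)$ and $t>0$,
\begin{equation}\label{Kformula}
E(t,f)\sim\int_\O\int_\O|f(x)-f(y)|^p\Big(\frac{\chi_{|x-y|<r_t(x)}}{r_t(x)^n}+\frac{\kappa_t(Q_x,Q_y)}{|Q_x||Q_y|}\Big)\,dy\,dx ,
\end{equation}
and for every $0<s<1$ a Gagliardo kernel is given by
\begin{equation}\label{kformula}
k(x,y)=\frac{\chi_{|x-y|<d(x)/2}}{|x-y|^{n+sp}}+\sum_{j=0}^\infty2^{jsp}\,\frac{\kappa_{2^{-j}}(Q_x,Q_y)}{|Q_x||Q_y|}.
\end{equation}
The constants depend only on $n$, $p$ and those in \eqref{goal}, and for the equivalence of norms also on $s$.
\end{lemma}

\begin{proof}
Write the right-hand side of \eqref{Kformula} as $\omega(t,f)+D(t,f)$. Jensen's inequality gives $\E_t(\bar f)\le CD(t,f)$. Applying \eqref{goal} to the indicator $a$ of a single vertex $Q$, with $b=0$ or $b=a$, we find
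$$
\sum_{Q'}\kappa_t(Q,Q')\le C|Q|\min\{1,t/\ell_Q\}^p .
$$
In particular, the series in \eqref{kformula} converges. Moreover,
$$
D(t,f)\le C\E_t(\bar f)+C\sum_Q\min\{1,t/\ell_Q\}^p\|f-f_Q\|_{L^p(Q)}^p\le CE(t,f),
$$
by Theorem \ref{reduction} and the bound $\|f-f_Q\|_{L^p(Q)}\le2\|f-h\|_{L^p(Q)}+C\ell_Q\|\nabla h\|_{L^p(Q)}$. Together with Theorem \ref{reduction}, these estimates prove \eqref{Kformula}.

Both $E(t,f)$ and $\E_t(\bar f)$ increase with $t$ and are at most $\|f\|_{L^p}^p$. Therefore the same estimates and Remark \ref{homog} give
$$
\|f\|_{s,p}^p\sim\|f\|_{L^p}^p+\int_0^\infty t^{-sp}\omega(t,f)\,\frac{dt}t+\sum_{j\ge0}2^{jsp}D(2^{-j},f).
$$
We conclude by Fubini's theorem, since $\int_{|x-y|}^\infty t^{-sp}r_t(x)^{-n}\frac{dt}t\sim|x-y|^{-n-sp}$ when $|x-y|<d(x)/2$.
\end{proof}

For a function $a$ on a finite set $V$, let $\Delta a$ be the vector with entries $|a_u-a_v|^p$, indexed by the unordered pairs of distinct points. We say that a functional $\mathcal F$ on $\R^V$ has the {\it comparison property} with constant $A$ if, for all finite families $\{a^i\}$ and $\{g^j\}$,
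\begin{equation}\label{comparison}
\sum_i\Delta a^i\le\sum_j\Delta g^j\quad\Longrightarrow\quad\sum_i\mathcal F(a^i)\le A\sum_j\mathcal F(g^j),
\end{equation}
the first inequality being understood entrywise. Any functional given by a kernel has this property, and the next proof rests on the converse. For finite graphs and $p=1$, this duality and its link with Lipschitz extension are known from the theory of vertex cut sparsifiers \cite{LM,MM}, from which we take the idea.

\begin{theorem}\label{planar}
Let $\O\subset\R^n$ be any bounded domain, and suppose that $n=2$ or $p=2$. Then there exist $\kappa_t$ satisfying \eqref{goal} with constants depending only on $p$. Consequently, \eqref{Kformula} holds and, for all $0<s<1$,
$$
(L^p(\O),W^{1,p}(\O))_{s,p}=W^p_k(\O),
$$
with $k$ as in \eqref{kformula} and with constants independent of $\O$.
\end{theorem}

\begin{proof}
Fix $t$. Let $V\subset\W$ be a finite set inducing a connected subgraph, and let $\E^V$ be the functional \eqref{discrete} of that subgraph.

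We first show that $\E^V$ has the comparison property with constant $L^p$. Suppose that $\sum_{i=1}^I\Delta a^i\le\sum_{j=1}^J\Delta g^j$, and let $b^j$ be a minimizer for $\E^V(g^j)$. Attach to each $v\in V$ a new vertex $v'$ by an edge of conductance $m_v$. On the enlarged graph $X$ define $G:X\to\ell^p_J$ by $G(v')=(g^j_v)_j$ and $G(v)=(b^j_v)_j$. Then
$$
\sum_{\text{edges }xy\text{ of }X}w_{xy}\|G(x)-G(y)\|_p^p=\sum_j\E^V(g^j).
$$
Put $F(v')=(a^i_v)_i\in\ell^p_I$, so that $\|F(u')-F(v')\|_p\le\|G(u')-G(v')\|_p$. For every $\e>0$, the map $F$ extends to $X$ with
$$
\|F(x)-F(y)\|_p\le L\big(\|G(x)-G(y)\|_p+\e\big)\quad\text{on every edge }xy .
$$
Indeed, if $n=2$ then $X$ is planar, and we apply the Lee--Naor theorem with edge lengths $\|G(x)-G(y)\|_p+\e$. If $p=2$, we extend the $1$-Lipschitz map $G(v')\mapsto F(v')$ to $\ell^2_J$ by Kirszbraun's theorem and compose with $G$. Using the coordinates of $F|_V$ as competitors and letting $\e\to0$, we obtain $\sum_i\E^V(a^i)\le L^p\sum_j\E^V(g^j)$.

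Next, for a vector $z$ indexed by pairs, define
$$
\Phi(z)=\inf\Big\{L^p\sum_j\E^V(g^j)-\sum_i\E^V(a^i):\ z+\sum_i\Delta a^i\le\sum_j\Delta g^j\Big\},
$$
where the families are finite and may be empty. Taking for the $g^j$ large multiples of the indicators of the vertices shows that $\Phi(z)<\infty$. Clearly $\Phi$ is subadditive and positively homogeneous, and $\Phi(0)=0$ by the comparison property. Hence $\Phi(z)\ge-\Phi(-z)>-\infty$. By the Hahn--Banach theorem there is a linear functional $\lambda\le\Phi$. Its coefficients are nonnegative, because $\Phi(z)\le0$ for $z\le0$. Also $\Phi(\Delta a)\le L^p\E^V(a)$ and $\Phi(-\Delta a)\le-\E^V(a)$. We have thus found a symmetric $\kappa^V\ge0$, vanishing on the diagonal, with
\begin{equation}\label{finite}
\E^V(a)\le\sum_{u,v\in V}\kappa^V(u,v)|a_u-a_v|^p\le L^p\E^V(a).
\end{equation}
Testing with the indicator of $u$ gives $\sum_v\kappa^V(u,v)\le L^pm_u$.

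Finally, let $V$ increase to $\W$, and extend $\kappa^V$ by zero. Along a subsequence, $\kappa^V$ converges pointwise to some $\kappa_t$, which satisfies the same bound on its row sums. For $a\in\ell^p(m)$ we have $\E^V(a)\uparrow\E_t(a)$. Indeed, $\E^V(a)$ increases and is at most $\E_t(a)$, while the minimizers are bounded at each vertex, so that Fatou's lemma applies to a pointwise convergent subsequence of them. If $a$ has finite support, the middle term of \eqref{finite} converges by dominated convergence, since $\kappa^V(u,v)\le L^p\min\{m_u,m_v\}$ and $\sum m_v=|\O|<\infty$. This proves \eqref{goal} for such $a$. Both sides of \eqref{goal} are $p$-th powers of continuous seminorms on $\ell^p(m)$, so it holds for all $a$.
\end{proof}

We turn to the explicit construction, starting with a single tree. Let $T$ be a locally finite tree with root $o$ and summable masses $m_v$. For $v\ne o$, let $\hat v$ be the parent of $v$ and $w_v$ the conductance of the edge $v\hat v$. We write $v\le x$ if $v$ lies on the path from $o$ to $x$. Set $\theta_o=0$ and
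\begin{equation}\label{recursion}
c_v=m_v+\sum_{\hat u=v}\theta_uc_u,\qquad\theta_u=\Big(1+\Big(\frac{c_u}{w_u}\Big)^{\frac1{p-1}}\Big)^{1-p}\quad(u\ne o),
\end{equation}
where for $p=1$ the second formula means $\theta_u=\min\{1,w_u/c_u\}$. The product $\theta_uc_u$ is a continuous nondecreasing function of $c_u$ and does not exceed $c_u$. Hence the iteration of \eqref{recursion}, started at $c=m$, increases to a solution with $c_v\le\sum_{x\ge v}m_x$, and this is the solution we take. Define
\begin{equation}\label{treekernel}
\Theta(v,x)=\prod_{v<u\le x}\theta_u,\qquad\kappa^T(x,y)=m_xm_y\sum_{v\le x,\ v\le y}\frac{1-\theta_v}{c_v}\,\Theta(v,x)\Theta(v,y).
\end{equation}

For finite trees and $p>1$, a two-point formula equivalent to the next one was obtained by Yang, Yuan and Zhao \cite[Proposition 2.3]{YYZ}, following work of Fefferman and Klartag \cite{FK}. We need infinite trees and the case $p=1$, so we give a direct proof. Like theirs, it is based on a Hardy inequality.

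\begin{lemma}\label{tree}
The functional \eqref{discrete} of $T$ satisfies $\E(a)\sim\sum_{x,y}\kappa^T(x,y)|a_x-a_y|^p$, with constants depending only on $p$.
\end{lemma}

\begin{proof}
Call the sum $S$. Unfolding \eqref{recursion}, and using that the mass beyond generation $j$ tends to zero as $j\to\infty$, we get $c_v=\sum_{x\ge v}m_x\Theta(v,x)$. Thus $\nu_v(x)=m_x\Theta(v,x)/c_v$ is a probability on $\{x\ge v\}$, and
$$
S=\sum_v(1-\theta_v)c_v\sum_{x,y\ge v}\nu_v(x)\nu_v(y)|a_x-a_y|^p .
$$
Let $A_v$ be the $\nu_v$-mean of $a$, and let $\psi_v(x)=(1-\theta_v)\Theta(v,x)$ for $v\le x$. By telescoping, $\sum_{v\le u}\psi_v(x)=\Theta(u,x)$ for $u\le x$. In particular, $\{\psi_v\}$ is a partition of unity. For every $b$,
\begin{equation}\label{sandwich}
\sum_x\sum_{v\le x}m_x\psi_v(x)|a_x-A_v|^p\le S\le2^p\sum_x\sum_{v\le x}m_x\psi_v(x)|a_x-b_v|^p .
\end{equation}
If $p>1$ and $u\ne o$, then
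\begin{equation}\label{balance}
\theta_uc_u=w_u\big(1-\theta_u^{1/(p-1)}\big)^{p-1}\sim w_u(1-\theta_u)^{p-1}.
\end{equation}
If $p=1$, we use instead that $\theta_uc_u\le w_u$, with equality when $\theta_u<1$.

To prove $S\le C\E(a)$, fix $b$ and $x$. Let $\beta_u=|b_u-b_{\hat u}|$ and $D_v=\sum_{v<u\le x}\beta_u$, so that $|b_x-b_v|\le D_v$. Summation by parts gives
$$
H_x:=\sum_{v\le x}\psi_v(x)D_v^p=\sum_{o<u\le x}\theta_u\Theta(u,x)\big((D_u+\beta_u)^p-D_u^p\big).
$$
For $p>1$, we apply the inequality $(D+\beta)^p-D^p\le\eta D^p+C\eta^{1-p}\beta^p$, valid for $0<\eta\le1$, with $\eta=(1-\theta_u)/2$. By \eqref{balance},
$$
H_x\le\frac12H_x+C\sum_{o<u\le x}\frac{\Theta(u,x)}{c_u}\,w_u\beta_u^p .
$$
For $p=1$ this bound is immediate. Hence $\sum_xm_xH_x\le C\sum_uw_u\beta_u^p$. Since $|a_x-b_v|\le|a_x-b_x|+D_v$, the second inequality in \eqref{sandwich} now gives $S\le C\E(a)$.

For the converse we choose
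$$
b_x=\sum_{v\le x}(1-\theta_v^2)\Theta(v,x)^2A_v .
$$
The coefficients add up to $1$ and are at most $2\psi_v(x)\Theta(v,x)$. So Jensen's inequality and \eqref{sandwich} give $\sum m_x|a_x-b_x|^p\le2S$. Next, $b_u-b_{\hat u}=(1-\theta_u^2)(A_u-b_{\hat u})$, and $w_u(1-\theta_u)^p\le C(1-\theta_u)\theta_uc_u$ for all $p\ge1$. Using Jensen's inequality again, and then $\Theta(v,\hat u)\theta_u\Theta(u,x)=\Theta(v,x)$, we get
\begin{align*}
w_u|b_u-b_{\hat u}|^p&\le C(1-\theta_u)\theta_uc_u\sum_{x\ge u}\sum_{v\le\hat u}\nu_u(x)\psi_v(\hat u)\Theta(v,\hat u)|a_x-A_v|^p\\
&=C\sum_{x\ge u}\sum_{v\le\hat u}\big(\Theta(v,\hat u)-\Theta(v,u)\big)\,m_x\psi_v(x)|a_x-A_v|^p .
\end{align*}
For fixed $v<x$, the differences in parentheses, summed over $v<u\le x$, add up to at most $1$. Therefore $\sum_uw_u|b_u-b_{\hat u}|^p\le CS$, by \eqref{sandwich}.
\end{proof}

\begin{defi}\label{admissible}
A bounded domain $\O\subset\R^n$ is tree-admissible if there are $\Lambda\ge1$ and rooted trees $T_1,\dots,T_M$, each with vertex set $\W$, such that:
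\begin{enumerate}
\item in each $T_i$, every cube other than the root is at distance at most $\Lambda$ from its parent, the distance being that of the Whitney graph;
\item for each pair $Q\ne Q'$ there is $i$ such that
\begin{equation}\label{separation}
\ell_R\le\Lambda\sum_{P\in\mathcal C,\ P\subset\Lambda R}\ell_P
\end{equation}
for every cube $R$ on the path from $Q$ to $Q'$ in $T_i$, and every path $\mathcal C$ from $Q$ to $Q'$ in the Whitney graph.
\end{enumerate}
\end{defi}

\begin{theorem}\label{explicit}
Let $\O\subset\R^n$ be tree-admissible and $1\le p<\infty$. For $t>0$, compute $\kappa^{T_i}$ from \eqref{recursion} and \eqref{treekernel} with $m_Q=\ell_Q^n$ and $w_Q=t^p\ell_Q^{n-p}$, and set
$$
\kappa_t(Q,Q')=\sum_{i=1}^M\kappa^{T_i}(Q,Q')\quad(Q\ne Q'),\qquad\kappa_t(Q,Q)=0 .
$$
Then \eqref{Kformula} holds with constants depending only on $n,p,\Lambda,M$, and \eqref{kformula} is a Gagliardo kernel for every $0<s<1$.
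\end{theorem}

\begin{proof}
Let $\E^i$ be the functional \eqref{discrete} of $T_i$. By Lemmas \ref{kernel} and \ref{tree}, it is enough to show that $\E_t\sim\sum_i\E^i$. By (1), each edge of $T_i$ can be replaced by a path of at most $\Lambda$ edges of the Whitney graph, with comparable conductances, and each Whitney edge is used a bounded number of times. Hence $\E^i\le C\E_t$.

Conversely, let $b^i$ be a competitor for $\E^i(a)$ with finite energy, and put
$$
e_Q=\sum_i|a_Q-b^i_Q|,\qquad g_R=\frac1{\ell_R}\sum_i|b^i_R-b^i_{\hat R_i}|,\qquad G_P=\sum_{R:\ P\subset\Lambda R}g_R .
$$
Here $\hat R_i$ is the parent of $R$ in $T_i$, or $R$ itself if it is the root. By \eqref{boj},
\begin{equation}\label{Gbound}
\sum_P|P|G_P^p\le\Big\|\sum_Rg_R\chi_{\Lambda R}\Big\|_{L^p}^p\le C\sum_R|R|g_R^p .
\end{equation}
Give each edge $PP'$ of the Whitney graph the length $\Lambda(G_P\ell_P+G_{P'}\ell_{P'})$, and let $\rho$ be the resulting path pseudometric. Let $\mathcal C$ be a path from $Q$ to $Q'\ne Q$. Summing over the cubes $R$ of the tree path provided by (2), we get
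$$
|a_Q-a_{Q'}|\le e_Q+e_{Q'}+\sum_Rg_R\ell_R\le e_Q+e_{Q'}+\Lambda\sum_{P\in\mathcal C}G_P\ell_P .
$$
Thus $|a_Q-a_{Q'}|\le e_Q+e_{Q'}+\rho(Q,Q')$. As in McShane's extension theorem, define
$$
b_Q=\inf_{Q'}\big(a_{Q'}+e_{Q'}+\rho(Q,Q')\big).
$$
Then $|a_Q-b_Q|\le e_Q$, and $b$ is $1$-Lipschitz with respect to $\rho$. Using it as a competitor, and then \eqref{Gbound},
$$
\E_t(a)\le\sum_Q|Q|e_Q^p+Ct^p\sum_P|P|G_P^p\le\sum_Q|Q|e_Q^p+Ct^p\sum_R|R|g_R^p .
$$
The infimum of the last expression over the $b^i$ is at most $C\sum_i\E^i(a)$.
\end{proof}

\begin{remark}
Since \eqref{Kformula} is a formula for the $K$-functional, Theorems \ref{planar} and \ref{explicit} also describe $(L^p(\O),W^{1,p}(\O))_{s,q}$ for every $q$.
\end{remark}

\section{Examples and a counterexample}

Our first goal in this section is to show that Theorem \ref{explicit} applies to all bounded simply connected planar domains, including cusps, spirals, rooms and passages, and the comb of Example \ref{comb}. The trees that we construct play the role of adjacent dyadic systems (compare \cite{HK}). The properties \eqref{GH} were used in \cite{KRZ} for a density problem in Sobolev spaces.

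\begin{prop}\label{hyp}
Every bounded Gromov hyperbolic domain in $\R^n$, and in particular every bounded simply connected domain in $\R^2$, is tree-admissible.
\end{prop}

\begin{proof}
Let $\varrho$ be the distance in the Whitney graph. The map $Q\mapsto x_Q$ is a quasi-isometry from $(\W,\varrho)$ to $\O$ with its quasihyperbolic metric. Hence the graph is Gromov hyperbolic, and the centers of the cubes of a geodesic of the graph stay at bounded quasihyperbolic distance from a quasihyperbolic geodesic with the same endpoints (see \cite[Chapter III.H]{BH}).

We claim that for every $D$ there is $\Lambda$ such that \eqref{separation} holds whenever $R$ is within distance $D$ of a geodesic of the graph from $Q$ to $Q'\ne Q$. Let $\gamma_0$ be a quasihyperbolic geodesic from $x_Q$ to $x_{Q'}$. Some $z\in\gamma_0$ is at bounded quasihyperbolic distance from $x_R$, so that $d(z)\sim\ell_R$ and $|z-x_R|\le C\ell_R$. Since $l(\gamma_0)\ge\ell_Q/2$, we have
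$$
d(z)\le d(x_Q)+l(\gamma_0)\le Cl(\gamma_0).
$$
We may assume that $\mathcal C$ has no repeated cubes. Let $\gamma$ be the polygonal curve through the centers of its cubes and of their common faces, and let $B=B(z,2C_0d(z))$. The part of $\gamma$ inside $B$ has length at least $c\,d(z)$. This follows from the first property in \eqref{GH} if $\gamma\subset B$, and from the second one otherwise. Each $P\in\mathcal C$ contributes at most $\diam P$ to the length of $\gamma$. Moreover, a Whitney cube that meets $B$ has side at most $Cd(z)$, and so lies in $\Lambda R$ for large $\Lambda$. The claim follows.

In the rest of the proof we denote cubes by $x,y,z$. Fix a root $o$, and write $|x|=\varrho(o,x)$ and $(x|y)=\frac12(|x|+|y|-\varrho(x,y))$. For $x\ne o$ choose a neighbor $\pi(x)$ with $|\pi(x)|=|x|-1$. For $0\le k\le|x|$, let $x_k$ be the iterate of $x$ under $\pi$ with $|x_k|=k$. Since triangles are thin, there is an integer $\delta\ge1$ such that
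\begin{equation}\label{thin}
\varrho(x_k,y_k)\le\delta\quad\text{for }k\le(x|y),
\end{equation}
and such that $x_k$ is within distance $\delta$ of a geodesic from $x$ to $y$ for $k\ge(x|y)$.

As the degree is bounded, we can color $\W$ with finitely many colors so that distinct vertices at distance at most $4\delta$ have different colors. For each color $\alpha$ and each residue $j$ modulo $2\delta$ we define a tree $T_{\alpha,j}$ rooted at $o$. Let $x\ne o$. If $|x|\equiv j$ and there is a vertex $z$ of color $\alpha$ with $|z|=|x|$ and $\varrho(x,z)\le2\delta$, then $z$ is unique, and the parent of $x$ is $\pi(z)$. Otherwise the parent of $x$ is $\pi(x)$. Condition (1) of Definition \ref{admissible} is clear.

Let $x'_k$ be the ancestor of $x$ in $T_{\alpha,j}$ with $|x'_k|=k$. We show by descending induction that
\begin{equation}\label{track}
\varrho(x'_k,x_k)\le\delta\ \text{ if }k\equiv j,\qquad\varrho(x'_k,x_k)\le7\delta\ \text{ for all }k .
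\end{equation}
We have $x'_k=x_k$ down to, and including, the first level congruent to $j$. Suppose that the first bound holds at a level $k\equiv j$. Then there is $z$ with $|z|=k$ and $\varrho(z,x_k)\le3\delta$ such that $x'_i=z_i$ for $\max\{0,k-2\delta\}\le i<k$. This gives the second bound at these levels. If $k\ge2\delta$, then $(z|x_k)\ge k-2\delta$ and \eqref{thin} give the first bound at level $k-2\delta$.

Given $x\ne y$, let $k$ be the integer part of $(x|y)$. Choose $j\equiv k$, and let $\alpha$ be the color of $x_k$. By \eqref{thin} and \eqref{track}, both $x'_k$ and $y'_k$ are within distance $2\delta$ of $x_k$. Hence they have the same parent in $T_{\alpha,j}$, or else $k=0$ and both are the root. Every vertex on the path from $x$ to $y$ in this tree is therefore some $x'_i$ or $y'_i$ with $i\ge k-1$. By \eqref{track}, it lies within distance $8\delta+2$ of a geodesic from $x$ to $y$. Condition (2) now follows from the claim.
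\end{proof}

We now show that Theorem \ref{planar} fails in all the cases it does not cover. The obstruction is already present on finite graphs. For a finite graph $\Gamma$, let $\E_{\Gamma,t}$ be the functional \eqref{discrete} with all masses equal to $1$ and all conductances equal to $t^p$, and let
$$
\N_\Gamma(a)=\int_0^\infty t^{-sp}\E_{\Gamma,t}(a)\,\frac{dt}t .
$$

\begin{prop}\label{graphs}
If $p\ne2$ and $0<s<1$, there is no $A$ such that $\N_\Gamma$ has the comparison property \eqref{comparison} with constant $A$ for all finite graphs $\Gamma$.
\end{prop}

\begin{proof}
Suppose that there is such an $A$, and put $r=sp$. In this proof $c$ and $C$ depend only on $A$, $p$ and $s$. Separating real and imaginary parts, we may use \eqref{comparison} for complex functions, with a larger constant.

Let $Z$ be a subspace of $\R^N$, let $P$ be the orthogonal projection onto $Z$, and let
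$$
\|\xi\|_Z=\min\{\|\eta\|_p:P\eta=P\xi\}=\max\{\xi\cdot z:z\in Z,\ \|z\|_{p'}\le1\}.
$$
We will prove that, for finite families of vectors in $\R^N$,
\begin{equation}\label{LP}
\sum_i|\xi_i\cdot z|^r\le\sum_{j=1}^J|\eta_j\cdot z|^r\ \ \text{for all }z\in Z\quad\Longrightarrow\quad\sum_i\|\xi_i\|_Z^r\le C\sum_{j=1}^J\|\eta_j\|_Z^r ,
\end{equation}
and then that this is false. (It is the criterion of Lindenstrauss and Pe\l czy\'nski \cite{LP} for a quotient of $\ell^p_N$ to embed in $L^r$.)

\medskip
{\it Step 1: plane waves.} For $\beta,\e>0$, consider the convex set
$$
D=\{x\in\R^N:|Px|<1,\ |x-Px|<\beta\},
$$
and let $\Gamma$ be the nearest neighbor graph on $V=D\cap\e\mathbb Z^N$. Put $\mathcal F_t=(\#V)^{-1}\E_{\Gamma,t/\e}$ and $\N=\int_0^\infty t^{-r}\mathcal F_t\frac{dt}t$, which is a constant multiple of $\N_\Gamma$. Let $u_\xi(x)=\exp(\mathrm i\,\xi\cdot Px)$. We claim that there is a number $\Lambda_N$ such that, for all $\xi$ in any prescribed finite set, if $\beta$ and then $\e$ are small enough,
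\begin{equation}\label{waves}
\N(u_\xi)\le C\|\xi\|_Z^r,\qquad\text{and}\qquad\N(u_\xi)\ge c\|\xi\|_Z^r\ \text{ if }\|\xi\|_Z\ge\Lambda_N .
\end{equation}

If $\|\xi\|_Z=0$, then $u_\xi$ is constant and there is nothing to prove. Otherwise, let $\eta$ attain the minimum defining $\|\xi\|_Z$. The competitors $0$, $u_\xi$ and $\exp(\mathrm i\,\eta\cdot x)$ give
$$
\mathcal F_t(u_\xi)\le\min\big\{1,\ t^p\|P\xi\|_p^p,\ \beta^p|\eta|^p+t^p\|\xi\|_Z^p\big\}.
$$
The upper bound in \eqref{waves} follows by dominated convergence as $\beta\to0$.

For the lower bound, choose $z\in Z$ with $\xi\cdot z=\pi$ and $\|z\|_{p'}=t_0:=\pi/\|\xi\|_Z$. The ratio $|D\cap(D-z)|/|D|$ does not depend on $\beta$, and it exceeds $\frac12$ if $\Lambda_N$ is large. Rounding the coordinates of the points of the segment $[0,z]$ toward zero, we obtain a lattice path from $0$ to a point $z^\e=z+O(\e)$. This path stays within $O(\e)$ of the segment and takes at most $|z_m|/\e$ steps in the $m$-th direction. By convexity, for small $\e$ the set $V'$ of those $x$ for which the path translated by $x$ lies in $V$ satisfies $\#V'\ge\frac12\#V$. Also, $|u_\xi(x+z^\e)-u_\xi(x)|\ge1$ for small $\e$.

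Write $\|\cdot\|$ for $\ell^p$ norms with the weight $1/\#V$. Given $b$, let $g_m$ be the norm of its difference quotients along the edges in the $m$-th direction. Minkowski's inequality on $V'$ and H\"older's inequality give
$$
\frac12\le2\|u_\xi-b\|+\sum_m|z_m|g_m\le2\|u_\xi-b\|+t_0\Big(\sum_mg_m^p\Big)^{1/p}.
$$
Hence $\mathcal F_t(u_\xi)\ge c$ for $t\ge t_0$, which completes the proof of \eqref{waves}.

\medskip
{\it Step 2: proof of \eqref{LP}.} By homogeneity we may assume that $|\eta_j|\le\frac12$. Let
$$
w_M(y)=\sum_{k=0}^M2^{-kr}|1-\exp(\mathrm i\,2^ky)|^p .
$$
Since $0<r<p$, we have $w_M(y)\le C|y|^r\min\{1,2^M|y|\}^{p-r}$ for all $y\in\R$. The reverse inequality holds for $|y|\le1$, as one sees by keeping the last term with $2^k|y|\le1$.

Let $z\in Z$ with $|z|\le2$, and put $S=\sum_j|\eta_j\cdot z|^r$. The hypothesis of \eqref{LP} implies $|\xi_i\cdot z|\le S^{1/r}$. On the other hand, the indices $j$ with $|\eta_j\cdot z|^r\ge S/(2J)$ carry at least half of $S$. If $2^{Mr}\ge2J$, these indices satisfy $2^{2M}|\eta_j\cdot z|\ge2^MS^{1/r}$. Therefore
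$$
\sum_iw_M(\xi_i\cdot z)\le CS\min\{1,2^MS^{1/r}\}^{p-r}\le C\sum_jw_{2M}(\eta_j\cdot z).
$$
Taking $z=P(x-x')$ with $x,x'\in V$, this is the hypothesis of \eqref{comparison} for suitable multiples of plane waves. We deduce that
$$
\sum_i\sum_{k=0}^M2^{-kr}\N(u_{2^k\xi_i})\le C\sum_j\sum_{k=0}^{2M}2^{-kr}\N(u_{2^k\eta_j}).
$$
Choose $k_0\ge0$ such that $2^{k_0}\|\xi_i\|_Z\ge\Lambda_N$ whenever $\|\xi_i\|_Z\ne0$. By \eqref{waves},
$$
(M-k_0)\sum_i\|\xi_i\|_Z^r\le C(2M+1)\sum_j\|\eta_j\|_Z^r ,
$$
and \eqref{LP} follows on letting $M\to\infty$.

\medskip
{\it Step 3: the contradiction.} Let $\sigma$ be uniformly distributed in $\{-1,1\}^N$. By Khintchine's inequality, $\mathbb E|\sigma\cdot z|^r\sim|z|^r$. We apply \eqref{LP} to multiples of the sign vectors and of the coordinate vectors.

If $p>2$, take $Z=\R^N$ and $q=\max\{r,2\}<p$. Then
$$
\frac1N\sum_m|z_m|^r\le N^{-r/q}\|z\|_q^r\le CN^{-r/q}\,\mathbb E|\sigma\cdot z|^r .
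$$
So \eqref{LP} gives $1\le CN^{r/p-r/q}$, which is false for large $N$.

If $p<2$, take for $Z$ the subspace given by Kashin's theorem. By H\"older's inequality, the normalized $\ell^2$ norm on $Z$ is bounded by a multiple of the normalized $\ell^r$ quasinorm. Thus $\mathbb E|\sigma\cdot z|^r\le CN^{r/2-1}\sum_m|z_m|^r$ on $Z$. The coordinate vectors have $\|\cdot\|_Z\le1$, so \eqref{LP} gives
\begin{equation}\label{small}
\mathbb E\|\sigma\|_Z^r\le CN^{r/2}.
\end{equation}
Fix a finite $q$ with $2<q\le p'$. Since $|P\sigma|^2\le N$ and $\mathbb E|P\sigma|^2=\dim Z\ge N/2$, we have $|P\sigma|^2\ge N/4$ with probability at least $\frac13$. Khintchine's inequality, applied to each coordinate, gives $\mathbb E\|P\sigma\|_q^q\le CN$. Hence, with probability at least $\frac16$,
$$
\|\sigma\|_Z\ge\frac{\sigma\cdot P\sigma}{\|P\sigma\|_{p'}}\ge\frac{|P\sigma|^2}{\|P\sigma\|_q}\ge cN^{1-1/q}.
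$$
As $1-\frac1q>\frac12$, this contradicts \eqref{small} for large $N$.
\end{proof}

It remains to place all finite graphs inside one domain. This is where $n\ge3$ is needed.

\begin{theorem}\label{counter}
For every $n\ge3$ there is a bounded simply connected domain $\O\subset\R^n$ such that
$$
(L^p(\O),W^{1,p}(\O))_{s,p}\ne W^p_k(\O)
$$
for all $0<s<1$, all $p\in[1,\infty)\setminus\{2\}$ and all measurable $k\ge0$.
\end{theorem}

\begin{proof}
{\it Step 1: the domain.} For each finite graph $\Gamma$ we fix the following model in $\R^n$. To the vertices correspond pairwise disjoint closed unit cubes $R_v$. To each edge $uv$ corresponds a smooth simple arc joining interior points of faces of $R_u$ and $R_v$. The arc is straight and perpendicular to these faces near its ends, and otherwise misses all the cubes. Since $n\ge3$, the arcs can be taken pairwise disjoint. After lengthening some of them, we may assume that their lengths lie in $[l,2l]$ for some $l=l(\Gamma)\ge1$. Let $B=B(\Gamma)$ be an open ball containing the model.

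Thicken each arc to the tube formed by its closed normal discs of radius $\e\le\e_0(\Gamma)$. We take $\e_0(\Gamma)<1$ so small that the tubes are disjoint, lie in $B$, meet the cubes only in their end discs, and have normal coordinates that distort the lengths of curves at most by a factor $2$. Let $D_\e$ be the union of the cubes and the tubes. By Vitali's theorem, there is a finite union $F(\Gamma,\e)\subset B\setminus D_\e$ of disjoint closed balls such that
\begin{equation}\label{rest}
\big|B\setminus(D_\e\cup F(\Gamma,\e))\big|\le\e^n .
\end{equation}

Choose a sequence $\Gamma_\nu$ in which every finite graph occurs infinitely often, and numbers $\e_\nu\le\e_0(\Gamma_\nu)$ tending to zero. Choose maps $\sigma_\nu(x)=x_\nu+\lambda_\nu x$, with $0<\lambda_\nu\le\e_\nu^n$, such that the closures of the balls $\sigma_\nu(B(\Gamma_\nu))$ are disjoint, lie in $B(0,1)$, and converge to a point of the unit sphere. Define
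$$
\O=B(0,1)\setminus\bigcup_\nu\sigma_\nu\big(F(\Gamma_\nu,\e_\nu)\big).
$$
We have removed from $B(0,1)$ a locally finite family of disjoint closed balls. As $n\ge3$, the set $\O$ is a simply connected domain.

\medskip
{\it Step 2: recovering $\N_\Gamma$.} Fix $s$, $p$ and $\Gamma$, and let $\nu\to\infty$ through the indices with $\Gamma_\nu=\Gamma$. Put
$$
\mu_\nu^p=\e_\nu^{n-1}l^{1-p},\qquad\zeta_\nu=\lambda_\nu^{n-sp}\mu_\nu^{sp}.
$$
Let $\phi$ be a Lipschitz function on $\R^n$ that vanishes outside $B$ and equals a constant $a_v$ on each $R_v$, and let $\phi_\nu=\phi\circ\sigma_\nu^{-1}$. Since $\lambda_\nu/\mu_\nu\to0$, we have $\|\phi_\nu\|_{L^p(\O)}^p=O(\lambda_\nu^n)=o(\zeta_\nu)$. We claim that
\begin{equation}\label{limit}
c\,\N_\Gamma(a)\le\liminf_\nu\frac{\|\phi_\nu\|_{s,p}^p}{\zeta_\nu}\le\limsup_\nu\frac{\|\phi_\nu\|_{s,p}^p}{\zeta_\nu}\le C\N_\Gamma(a),
\end{equation}
with constants depending only on $n$, $p$ and $s$. Let $\O_\nu=\sigma_\nu^{-1}(\O)$ and
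$$
J_\nu(\tau)=\inf_h\big\{\|\phi-h\|_{L^p(\O_\nu)}^p+(\tau/\mu_\nu)^p\|\nabla h\|_{L^p(\O_\nu)}^p\big\}.
$$
By scaling, $E(\lambda_\nu\tau/\mu_\nu,\phi_\nu)=\lambda_\nu^nJ_\nu(\tau)$. In view of Remark \ref{homog}, it suffices to prove \eqref{limit} with $\int_0^\infty\tau^{-sp}J_\nu(\tau)\frac{d\tau}\tau$ in place of the quotient.

For the upper bound, note that $\nabla\phi=0$ almost everywhere in $\O_\nu$ outside a set of measure $O(\mu_\nu^p)$. The competitors $0$ and $\phi$ then give $J_\nu(\tau)=O(\min\{1,\tau^p\})$, uniformly in $\nu$. Given $b$, let $h$ be a Lipschitz function that vanishes outside $B$, equals $b_v$ on $R_v$, and is an affine function of the arclength coordinate on each tube of radius $\e_0(\Gamma)$. It does not depend on $\nu$. The integral of $|\nabla h|^p$ over the tube of radius $\e_\nu$ of the edge $uv$ is at most $C\mu_\nu^p|b_u-b_v|^p$, and its integral over the set in \eqref{rest} is $o(\mu_\nu^p)$. Also, $\|\phi-h\|_{L^p(\O_\nu)}^p\to\sum_v|a_v-b_v|^p$. Thus $\limsup_\nu J_\nu(\tau)\le C\E_{\Gamma,\tau}(a)$, and the reverse Fatou lemma gives the upper bound.

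For the lower bound, take a smooth $h\in W^{1,p}(\O_\nu)$. Let $b_v$ be its mean on $R_v$, and let $b_{v,u}$ be its mean on the disc where the tube of the edge $uv$ meets $R_v$. These discs are disjoint, so the trace and Poincar\'e inequalities in the unit cube give
$$
\e_\nu^{n-1}\sum_u|b_{v,u}-b_v|^p\le C\int_{\partial R_v}|h-b_v|^p\le C\int_{R_v}|\nabla h|^p .
$$
Integrating along the tube and using H\"older's inequality, we see that $\mu_\nu^p|b_{v,u}-b_{u,v}|^p$ is at most $C$ times the integral of $|\nabla h|^p$ over the tube. As $\mu_\nu^p\le\e_\nu^{n-1}$, it follows that
$$
\mu_\nu^p\sum_{\text{edges }uv}|b_u-b_v|^p\le C\|\nabla h\|_{L^p(\O_\nu)}^p .
$$
Since also $\sum_v|a_v-b_v|^p\le\|\phi-h\|_{L^p(\O_\nu)}^p$, we obtain $J_\nu(\tau)\ge c\,\E_{\Gamma,\tau}(a)$. This proves \eqref{limit}.

\medskip
{\it Step 3: conclusion.} Suppose that $k$ is a Gagliardo kernel for $(\O,s,p)$. Let $a^i,g^j$ be functions on the vertices of $\Gamma$ with $\sum_i\Delta a^i\le\sum_j\Delta g^j$. Subtracting constants, we may assume that they all vanish at one vertex.

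Choose pairwise disjoint closed neighborhoods $U_v$ of the cubes $R_v$ and $U_\infty$ of $\R^n\setminus B$, and let $U$ be their union. Let $\alpha^i$ and $\gamma^j$ be Lipschitz functions on $\R^n$ that equal $a^i_v$ and $g^j_v$, respectively, on each $U_v$, and vanish on $U_\infty$. Let $\psi^0$ be a Lipschitz function that vanishes on the cubes and outside $B$, and equals $1$ outside $U$. Put $\psi^m(x)=x_m\psi^0(x)$ for $1\le m\le n$. If $\Lambda$ is large enough, then for all $x,y\in\R^n$,
\begin{equation}\label{pointwise}
\sum_i|\alpha^i(x)-\alpha^i(y)|^p\le\sum_j|\gamma^j(x)-\gamma^j(y)|^p+\Lambda\sum_{m=0}^n|\psi^m(x)-\psi^m(y)|^p .
\end{equation}
Indeed, if $x,y\in U$ this follows from the hypothesis. Otherwise we may assume that $x\notin U$, so that $\psi^0(x)=1$. If $y\notin B$, the last sum is at least $1$, while the left-hand side is bounded. If $y\in B$, the identity
$$
x_m-y_m=\psi^m(x)-\psi^m(y)-y_m\big(\psi^0(x)-\psi^0(y)\big)
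$$
shows that the last sum is at least a fixed multiple of $|x-y|^p$, and the $\alpha^i$ are Lipschitz.

Compose \eqref{pointwise} with $\sigma_\nu^{-1}$ and integrate against $k$ over $\O\times\O$. By the equivalence of norms in Remark \ref{homog}, there is $C_k$, independent of $\Gamma$, such that
$$
\sum_i\|\alpha^i_\nu\|_{s,p}^p\le C_k\Big(\sum_j\|\gamma^j_\nu\|_{s,p}^p+\Lambda\sum_{m=0}^n\|\psi^m_\nu\|_{s,p}^p\Big)+o(\zeta_\nu).
$$
Divide by $\zeta_\nu$ and apply \eqref{limit}. The functions $\psi^m$ vanish on the cubes, so the term containing $\Lambda$ tends to zero. We obtain $\sum_i\N_\Gamma(a^i)\le CC_k\sum_j\N_\Gamma(g^j)$ with a constant independent of $\Gamma$. By Proposition \ref{graphs}, this forces $p=2$.
\end{proof}

\end{document}
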